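# A telescoping product and the invariants of bicentric polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran recently proved that, for the polygons inscribed in one circle and circumscribed about another, the sum of the fourth powers of the distances from the circumcenter to the points of contact, plus twice the squared area, is constant. He also proved an analogue in degree six. We give a short proof based on the power of a point and one telescoping product of sines. The same product gives elementary proofs of results that Tran obtained only with an elliptic curve, including the two conjectures of Cieślak and Mozgawa on extreme perimeter.

## 1. Introduction

Let $\Gamma$ be a circle with center $O$ and radius $R$, and let $\gamma$ be a circle with center $I$ and radius $r$. Assume $d=|OI|>0$ and $d+r<R$. Suppose that some convex $n$-gon is inscribed in $\Gamma$ and circumscribed about $\gamma$. By Poncelet's porism, every point of $\Gamma$ is then a vertex of exactly one such $n$-gon. Below, *polygon* means a member of this family, and *constant* means independent of the polygon.

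Label a polygon $A_1\dots A_n$ counterclockwise, with indices modulo $n$. Let the side $A_jA_{j+1}$ touch $\gamma$ at $B_j$, and let $t_j=|A_jB_j|=|A_jB_{j-1}|$. The semiperimeter is $s=\sum t_j$ and the area is $S=rs$. Put
$$p_j=t_jt_{j+1},\qquad W=\sum_j p_j,\qquad e_2=\sum_{j<l}t_jt_l,$$
$$k=R^2-d^2,\qquad c=k-r^2,\qquad q=\sqrt{\big((R-d)^2-r^2\big)\big((R+d)^2-r^2\big)}=\sqrt{c^2-4d^2r^2}.$$

The main result of [7] is the following (Theorem 2.5 there, with the constancy of $W$ and $e_2$ from Theorems 2.3 and 2.4).

**Theorem 1 (Tran).** *The quantities $W$, $e_2$,*
$$\sum|OB_j|^4+2S^2\qquad\text{and}\qquad\sum|OB_j|^6+6d^2S^2$$
*are constant. Moreover,*
$$\sum|OB_j|^4+2S^2=n(R^4-q^2)-2d^2W+4r^2e_2,\tag{1}$$
$$\sum p_j^2+2S^2=4r^2e_2+2kW-nq^2,\tag{2}$$
$$\sum p_j^3+6kS^2=12kr^2e_2+(4k^2-q^2+2r^4)W-2knq^2.\tag{3}$$

### Known proofs

The constancy of $W$ is a form of Weill's theorem [8]. Another form was proved with elliptic functions in [6]. The real difficulty is the constancy of $e_2$, which involves all pairs of vertices. For $n=6$ it is credited in [7] to Keady and McAndrew. For general $n$, I know only the two routes in [7].

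1. Split $e_2$ into the sums $W_m=\sum_jt_jt_{j+m}$. Invoke Poncelet's general theorem, and show that each resulting envelope of diagonals is a suitably placed circle. Transfer the tangent lengths to it by Casey's lemma. Prove Weill's theorem for star polygons, by differentiating the motion or by a lemma on four points of contact. For even $n$, treat the main diagonals separately by a harmonic homology.
2. Pass to the complex elliptic curve of the family and show that $e_2$ has no poles. As noted in [7], the analytic counterparts of such statements are the cyclic identities for Jacobi functions in [4].

### What is new

The new ingredient is the product identity of Lemma 2. It shows at once that a single rational function takes equal values at the two ends of every chord tangent to $\gamma$. The constancy of $e_2$ then follows by comparing coefficients.

**Section 2 is the complete proof of Theorem 1.** It uses no diagonals, pencils of circles, differentiation of the motion, elliptic curves, or cases according to the parity of $n$. It relies on no outside result, since even the porism follows from the argument.

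Sections 3–5 are applications, and are not needed for Theorem 1. They recover the extremal polygons, the constancy of every $W_m$, and the classification of points with constant product of distances. These statements are Tran's. He asks in [7, §8] for elementary proofs of his Theorems 7.3, 7.6 and 7.8. Theorems 3, 5 and 8 below supply them.

Tangent lengths were used as coordinates by Radić [5]. Formulas (5), (9) and (10), and the final summations in Section 2, are also in [7]; we derive them again. The idea of describing Poncelet polygons by a linear pencil of polynomials goes back to Darboux and underlies their relation to Blaschke products; see [2, 3].

## 2. Proof of Theorem 1

Identify the plane with $\mathbb C$ so that $I=0$ and $O=d$. The tangent to $\gamma$ at $re^{i\theta}$ consists of the points $(r+iu)e^{i\theta}$ with $u\in\mathbb R$. It meets $\Gamma$ at $u=-x$ and $u=y$, where $x,y>0$. We call this the *tangent chord* $\theta$, directed from the first point to the second. The power of a point with respect to $\Gamma$ gives
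$$(u+x)(u-y)=\big|(r+iu)e^{i\theta}-d\big|^2-R^2.\tag{4}$$
Comparing coefficients in $u$, we get
$$x-y=2d\sin\theta,\qquad xy=c+2dr\cos\theta.\tag{5}$$
In particular, **replacing $\theta$ by $-\theta$ exchanges $x$ and $y$.**

For a polygon write $\rho_j=|IA_j|$ and $B_j=re^{i\theta_j}$, with $\theta_0<\theta_1<\dots<\theta_n=\theta_0+2\pi$. The side $A_jA_{j+1}$ is the tangent chord $\theta_j$, and for it $(x,y)=(t_j,t_{j+1})$.

**Lemma 2.** *For every polygon and every tangent chord $\theta$,*
$$\prod_{j=1}^n(x+t_j)(y-t_j)=-\prod_{j=1}^n2d\rho_j\,(\cos\theta-\cos\theta_j).\tag{6}$$

*Proof.* Let $\phi_j=(\theta_j-\theta_{j-1})/2$. Then $r+it_j=\rho_je^{i\phi_j}$ and $A_j=\rho_je^{i(\theta_{j-1}+\phi_j)}$. Put $u=t_j$ and $R=|A_j-d|$ in (4):
$$
\begin{aligned}
(x+t_j)(y-t_j)&=2d\rho_j\big(\cos(\theta+\phi_j)-\cos(\theta_{j-1}+\phi_j)\big)\\
&=4d\rho_j\,\sin\frac{\theta_j+\theta}2\,\sin\frac{\theta_{j-1}-\theta}2.
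\end{aligned}
$$
Multiply over $j$ and shift the index in the last factor from $j-1$ to $j$. This changes only the sign of the product, because $\theta_n=\theta_0+2\pi$. Finally, $2\sin\frac{\theta_j+\theta}2\sin\frac{\theta_j-\theta}2=\cos\theta-\cos\theta_j$. ∎

The next theorem is the first part of [7, Theorem 7.3].

**Theorem 3.** *There are fixed polynomials*
$$U(z)=z^n+u_1z^{n-2}+u_2z^{n-4}+\cdots,\qquad V(z)=z^{n-1}+v_1z^{n-3}+v_2z^{n-5}+\cdots,$$
*with all $u_l,v_l>0$, such that every polygon satisfies*
$$\prod_{j=1}^n(z\pm t_j)=U(z)\pm sV(z).\tag{7}$$
*In particular, $e_2=u_1$ is constant.*

*Proof.* Fix one polygon $\mathcal P_0$, with semiperimeter $s_0$. Define $U$ and $V$ by (7) for this polygon, separating even and odd powers of $z$. For $\mathcal P_0$ the left side of (6) is
$$\big(U(x)+s_0V(x)\big)\big(U(y)-s_0V(y)\big).$$
The right side of (6) is even in $\theta$, so this expression is unchanged when $x$ and $y$ are exchanged. Hence $U(x)V(y)=U(y)V(x)$. With $F=U/V$, this says
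$$F(x)=F(y)\quad\text{for every tangent chord.}\tag{8}$$

Now take any polygon. By (8), the numbers $F(t_1),\dots,F(t_n)$ have a common value $w$. So each $t_j$ is a root of the monic polynomial $U-wV$ of degree $n$. If the $t_j$ are distinct, then $\prod(z-t_j)=U(z)-wV(z)$, and the coefficient of $z^{n-1}$ gives $w=s$. Replacing $z$ by $-z$ gives the other sign in (7).

If two of the $t_j$ are equal, the corresponding vertices are mirror images in the line $OI$. The polygon then shares a vertex with its mirror image, so it is symmetric. A symmetric polygon meets the positive real axis at a vertex or in a side perpendicular to the axis. So there are just two symmetric polygons:

- $\mathcal P_+$, which has a vertex at the point $R+d$ of $\Gamma$ farthest from $I$;
- $\mathcal P_-$, which has a side touching $\gamma$ at the point $r$ nearest to $O$.

For these two, (7) follows by continuity. ∎

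For triangles, (7) is the familiar fact that the three tangent lengths are the roots of $z^3+r(4R+r)z-s(z^2+r^2)$.

**Corollary 4.** *Let $\sigma>0$, and suppose that $\sum\arctan(t_j/\sigma)$ is a multiple of $\pi$ for one polygon. Then $V(i\sigma)=0$, and both $\prod(t_j^2+\sigma^2)$ and $\sum(t_j^2+\sigma^2)^{-1}$ are constant.*

*Proof.* For that polygon $\prod(\sigma+it_j)$ is real, so $\prod(i\sigma-t_j)=\prod(i\sigma+t_j)$. By (7), $V(i\sigma)=0$. For every polygon,
$$\prod(z^2-t_j^2)=U(z)^2-s^2V(z)^2,$$
and $V^2$ is divisible by $(z-i\sigma)^2$. Hence the value and the logarithmic derivative of this polynomial at $z=i\sigma$ do not depend on $s$. They are $(-1)^n\prod(t_j^2+\sigma^2)$ and $-2i\sigma\sum(t_j^2+\sigma^2)^{-1}$. ∎

*Proof of Theorem 1.* We already know that $e_2$ is constant. Eliminating $\theta$ from (5) gives
$$x^2y^2+r^2(x^2+y^2)-2kxy+q^2=0.\tag{9}$$
For $x=t_j$, both $y=t_{j-1}$ and $y=t_{j+1}$ are roots. By Vieta's formula, and by continuity for $\mathcal P_\pm$,
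$$(t_j^2+r^2)(t_{j-1}+t_{j+1})=2kt_j.\tag{10}$$
Therefore
$$W=\frac12\sum t_j(t_{j-1}+t_{j+1})=k\Big(n-r^2\sum\frac1{t_j^2+r^2}\Big).\tag{11}$$
Since $\sum\arctan(t_j/r)=\sum\phi_j=\pi$, Corollary 4 shows that $W$ is constant.

Let $T=\sum t_j^2$, so that $r^2T=S^2-2r^2e_2$. Summing (9) over the sides gives
$$\sum p_j^2=-2r^2T+2kW-nq^2,$$
which is (2). Multiplying (10) by $t_j$ and summing gives $\sum p_j(t_j^2+t_{j+1}^2)=2kT-2r^2W$. So multiplying (9) by $xy$ and summing over the sides gives
$$\sum p_j^3=-r^2(2kT-2r^2W)+2k\sum p_j^2-q^2W,$$
which together with (2) is (3).

Finally, $|OB_j|^2=R^2-p_j$ by (4) with $u=0$. Squaring and using (2) gives (1). Cubing and using (2) and (3) gives
$$\sum|OB_j|^6=\text{const}+(6k-6R^2)S^2=\text{const}-6d^2S^2.\qquad∎$$

**Remark (the porism).** The proof of (8) used only the single polygon $\mathcal P_0$, and (8) implies the porism. Let $f:\Gamma\to\Gamma$ send the start of each tangent chord to its end. This is an orientation-preserving homeomorphism. Its orbits are finite by (8), since $F$ is a nonconstant rational function and each tangent length occurs at no more than two points of $\Gamma$. The vertices of $\mathcal P_0$ cut $\Gamma$ into $n$ arcs, and $f$ maps each arc onto the next. So $f^n$ is an increasing self-map of each arc with finite orbits, and is therefore the identity.

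## 3. The polygons of extreme area

Part (a) below was conjectured, for the perimeter $2S/r$, by Cieślak and Mozgawa [1]. Tran identified the extremal polygons and proved (b) using the elliptic curve [7, Theorem 7.8 and Corollary 7.4].

**Theorem 5.** *Let $a=\sqrt{R^2-(d-r)^2}$ and $b=\sqrt{(R+d)^2-r^2}$.*

*(a) Every polygon satisfies $rF(a)\le S\le rF(b)$. Equality holds on the left exactly for $\mathcal P_-$, and on the right exactly for $\mathcal P_+$.*

*(b) Two polygons of equal area coincide or are mirror images in $OI$. The area is strictly monotone along each of the two arcs of the family from $\mathcal P_-$ to $\mathcal P_+$.*

*Proof.* (a) We have $t_j\le b$, with equality exactly when $A_j=R+d$. By (7),
$$U(b)-sV(b)=\prod(b-t_j)\ge0,$$
with equality exactly for $\mathcal P_+$. For $\theta=0$, (5) gives $x=y=a$. By (6) and (7),
$$U(a)^2-s^2V(a)^2=-\prod2d\rho_j(1-\cos\theta_j)\le0,$$
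with equality exactly when some $B_j=r$, that is, for $\mathcal P_-$.

(b) By (7), the area determines the set of tangent lengths. One tangent length determines a vertex, and hence the polygon, up to reflection. The unlabelled polygons form a topological circle, on which the reflection is an involution fixing only $\mathcal P_\pm$. It therefore exchanges the two arcs between them. So the continuous function $S$ is injective on each arc. ∎

The non-real vertices of a symmetric polygon come in pairs. Hence for odd $n$ the polygon $\mathcal P_-$ has a vertex at the point of $\Gamma$ nearest to $I$, and for even $n$ it has two sides perpendicular to $OI$.

## 4. The sums $W_m$

We did not need the individual sums $W_m=\sum_jt_jt_{j+m}$ above. Their constancy also follows from Corollary 4, without assuming Poncelet's general theorem. We use a classical similar-triangles argument.

**Lemma 6.** *Let $XY$ and $X'Y'$ be directed tangent chords, with tangent lengths $(x,y)$ and $(x',y')$. Then*
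$$\frac{|XX'|}{x+x'}=\frac{|YY'|}{y+y'}.$$

*Proof.* By continuity we may assume that the two lines meet in a single point $Q\notin\Gamma$. Write $Q=(r+iu)e^{i\theta}=(r-iu)e^{i\theta'}$. By (4), $(u+x)(u-y)=(u-x')(u+y')$. Hence
$$\frac{u+x}{u+y'}=\frac{u-x'}{u-y}=\frac{x+x'}{y+y'}.$$
The first fraction has absolute value $|QX|/|QY'|$. This equals $|XX'|/|YY'|$, because the triangles $QXX'$ and $QY'Y$ are similar. ∎

**From now on we use coordinates with $O=0$ and $I=d$.** Put $g=R^2+d^2-r^2$ and
$$\Delta(\xi)=\xi^2-\frac gd\,\xi+R^2=(\xi-\ell)(\xi-\ell').$$
Since $g>2dR$, we have $0<\ell<R<\ell'=R^2/\ell$. These are the limiting points of the two circles. The tangent length $t(X)$ from $X\in\Gamma$ to $\gamma$ satisfies $t(X)^2=g-2d\operatorname{Re}X$. Hence
$$(\xi-X)(\xi-\overline X)-\Delta(\xi)=\frac\xi d\,t(X)^2\qquad(X\in\Gamma,\ \xi\in\mathbb C).\tag{12}$$
Let $\varepsilon=1$ for even $n$ and $\varepsilon=0$ for odd $n$. Products over $m$ run over $1\le m<n/2$.

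**Theorem 7.** *(a) For $1\le m<n/2$, the diagonals $A_jA_{j+m}$ touch a fixed circle $\gamma_m$ inside $\Gamma$, with center $d_m\in(0,R)$. Moreover,*
$$V(z)=z^\varepsilon\prod_m(z^2+\sigma_m^2),\qquad \sigma_m^2=d\,(d_m+d_m')-g,\qquad d_m'=R^2/d_m.\tag{13}$$

*(b) Each $W_m$ with $1\le m\le n-1$ is constant. If $n=2N$, then $t_jt_{j+N}=q$ for all $j$.*

*Proof.* (a) Fix a polygon and $m<n/2$. By Lemma 6, $|A_jA_{j+m}|=\lambda(t_j+t_{j+m})$ with $\lambda>0$ independent of $j$. Put $d_m=\lambda^2d$, and let $C_j$ divide this diagonal into parts of lengths $\lambda t_j$ and $\lambda t_{j+m}$.

The functions $|Z-d_m|^2-\Delta(d_m)$ and $|Z-C_j|^2$ differ by an affine function of $Z$. By (12) they agree at both ends of the diagonal, so they agree on its whole line. Thus $C_j$ is the point of this line nearest to $d_m$, and $|C_j-d_m|^2=\Delta(d_m)$. This number is positive, since otherwise the two distinct diagonals from $A_j$ would share the interior point $d_m$.

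So the circle $\gamma_m$ with center $d_m$ and radius $r_m=\sqrt{\Delta(d_m)}$ touches all these diagonals, with tangent lengths $\lambda t_j$. By (12) it does not meet $\Gamma$, so it lies inside $\Gamma$.

Put $\sigma_m=r_m/\lambda$, which agrees with the formula in (13). The inscribed angles $\beta_j=\angle A_{j-m}A_jA_{j+m}$ have sum $(n-2m)\pi$, and $\cot(\beta_j/2)=t_j/\sigma_m$. Therefore
$$\sum_j\arctan(t_j/\sigma_m)=m\pi.$$
It follows that $\sigma_1>\sigma_2>\cdots>0$, and Corollary 4 gives $V(\pm i\sigma_m)=0$. The degree and parity of $V$ now give the factorization in (13). Since $V$ is fixed, so are the $\sigma_m$. Since $\xi+R^2/\xi$ is injective on $(0,R)$, so are $d_m$, $\lambda$ and $\gamma_m$.

(b) Relation (9) holds for the tangent chords of any pair of nested circles, with the corresponding constants. For $m<n/2$, repeating the derivation of (11) for $\Gamma$ and $\gamma_m$ gives
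$$\lambda^2W_m=(R^2-d_m^2)\Big(n-\sigma_m^2\sum_j\frac1{t_j^2+\sigma_m^2}\Big).$$
This is constant by Corollary 4, and $W_{n-m}=W_m$.

Let $n=2N$. We adapt the argument of [7, Proposition 3.4]. Let $h(X)$ be the other end of the chord from $X$ through $\ell$. By (12), $|X-\ell|=\mu\,t(X)$ with $\mu=\sqrt{\ell/d}$. So $X'=h(X)$ exactly when $|XX'|=\mu\,(t(X)+t(X'))$, and Lemma 6 shows that $h$ commutes with $f$.

Thus $hf^N$ preserves orientation and its square is the identity. It fixes $-R$, because $-R$ and $R$ are opposite vertices of $\mathcal P_+$. Hence it is the identity, and all main diagonals pass through $\ell$. By the intersecting chords theorem, $t_jt_{j+N}=t(R)\,t(-R)=q$. ∎

The remaining invariants of [7, Theorem 2.4] are restatements of $S^2-r^2T=2r^2e_2$. Indeed, if $G$ is the centroid of the vertices, then
$$\sum|IA_j|^2=T+nr^2,\qquad\sum|A_jA_{j+1}|^2=2T+2W,\qquad 2n\,\overrightarrow{IO}\cdot\overrightarrow{IG}=T-nc.$$

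## 5. Products of distances

The last theorem contains [7, Theorems 7.6 and 7.8(c)]. Put
$$H(\xi)=\frac\xi d\,\Delta(\xi)^\varepsilon\prod_m(\xi-d_m)^2(\xi-d_m')^2.$$

**Theorem 8.** *(a) For each $\xi\in\mathbb C$ there is a constant $K(\xi)$ such that*
$$\prod_j(\xi-A_j)(\xi-\overline{A_j})=K(\xi)+s^2H(\xi).$$

*(b) The product $\prod_j|\xi-A_j|$ is constant if and only if $\xi$ is one of the points $0$, $d_m$, $d_m'$, or $n$ is even and $\xi$ is $\ell$ or $\ell'$.*

*(c) The extreme areas satisfy*
$$S_{\max}^2-S_{\min}^2=4Rdr^2\,(\ell/R)^\varepsilon\prod_m(d_m/R)^2.$$

*Proof.* (a) For $\xi=0$ take $K=R^{2n}$. Otherwise choose $z$ with $(-\xi/d)z^2=\Delta(\xi)$. By (12) and (7), the product equals
$$(-\xi/d)^n\prod_j(z^2-t_j^2)=(-\xi/d)^n\big(U(z)^2-s^2V(z)^2\big).$$
Now use (13) and the identity $(-\xi/d)(z^2+\sigma_m^2)=(\xi-d_m)(\xi-d_m')$.

(b) The listed points are the zeros of $H$. They are real, so (a) shows that the product is constant at each of them. Conversely, suppose that $\prod|\xi-A_j|$ is constant. Then so is $\prod|\xi-\overline{A_j}|$, because the family is closed under reflection. Hence $|K(\xi)+s^2H(\xi)|$ is constant while $s$ runs over an interval, which has positive length by Theorem 5. This forces $H(\xi)=0$.

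(c) For $\mathcal P_\pm$, let $s_\pm$ be the semiperimeter and let $M_\pm(\xi)=\prod_j(\xi-A_j)$. These polynomials are real, and (a) gives
$$(M_++M_-)(M_+-M_-)=(s_+^2-s_-^2)\,H.$$
Each of $R$ and $-R$ is a vertex of exactly one of $\mathcal P_\pm$, and their other vertices come in conjugate pairs. So for real $\xi$ the product $M_+M_-$ has the sign of $\xi^2-R^2$. Thus $M_+-M_-$ has no zeros in $(-R,R)$, and $M_++M_-$ has none in $(R,\infty)$. Since $M_++M_-$ has leading coefficient $2$, we get
$$M_+(\xi)-M_-(\xi)=\frac{s_+^2-s_-^2}{2d}\,(\xi-\ell')^\varepsilon\prod_m(\xi-d_m')^2.$$
At $\xi=0$ the left side has absolute value $2R^n$. Substituting $\ell'=R^2/\ell$, $d_m'=R^2/d_m$ and $S=rs$ gives (c). ∎
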